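# $BP\mathbb R$ at odd primes as a quotient of the norm of $BP$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short construction of the odd-primary spectrum $BP\mathbb R$ of Hu, Kriz, Somberg and Zou, and compute its coefficients. We start from the norm of $BP$ and take one cofibre for each $n\ge1$, which kills $v_{n-1}$ on geometric fixed points. The proof uses neither the equivariant Steenrod algebra nor an equivariant Brown–Peterson tower.

## 1. Introduction

Let $p$ be an odd prime and $G=C_p=\langle\gamma\rangle$. Everything is $p$-local, and $\mathbb Z$ means $\mathbb Z_{(p)}$. Put
$$\nu=1+\gamma+\dots+\gamma^{p-1},\qquad \mathcal L=\mathbb Z[G]/(\nu),\qquad w_n=2p^n-2 .$$
Let $\rho$ be the real regular representation, $\lambda$ a faithful complex character, and $a:S^0\to S^\lambda$ the inclusion. The $p$-local sphere $S^\lambda$ does not depend on $\lambda$, so $RO(G)$-grading reduces to grading by $\star\in\{d+j\lambda\}$.

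### Previous work

At the prime 2, the coefficients of $BP\mathbb R$ were computed by Hu and Kriz [HK]. Hill, Hopkins and Ravenel [HHR1] conjectured an odd-primary analogue, with underlying spectrum $BP^{\wedge(p-1)}$ and geometric fixed points $H\mathbb F_p$. Hahn, Senger and Wilson [HSW] developed the corresponding orientation theory and left existence open.

The only construction I know of is that of Hu, Kriz, Somberg and Zou [HKSZ]. It rests on the computation of the $C_p$-equivariant dual Steenrod algebra [HKSZ′, SW]. From that computation it builds a Borel-equivariant Brown–Peterson tower with two interlocking patterns of $k$-invariants, which are realized by obstruction arguments.

### The theorem

Consider formal monomials $\mu=\alpha_I\phi^Ju^k$, where $I$ is a finite set of positive integers, $\phi^J=\prod_{n\geq 1}\phi_n^{j_n}$, and $k$ is an integer. Their degrees are determined by
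$$|\alpha_I|=\sum_{n\in I}\bigl(2p^{n-1}-1+(p^n-p^{n-1})\lambda\bigr)-\Bigl\lceil \tfrac{\#I}2\Bigr\rceil\lambda,$$
$$|\phi_n|=(p^n-1)\bigl(2+(p-1)\lambda\bigr),\qquad |u|=2-\lambda .$$
Call $\mu$ *even* or *odd* according to the parity of $\#I$. Write $\min J=\min\{n:j_n\neq0\}$, with $\min\emptyset=\infty$. Call $\mu$ *admissible* if one of the following holds for some finite $n$.

* **(A)** $n=\min I\le\min J$, and $k=p^{n-1}l$ with $l\not\equiv-1 \pmod p$. In this case put $\delta(\mu)=p^n-1$.
* **(B)** $n=\min J<\min I$, and $p^n\mid k$. In this case put $\delta(\mu)=(p-1)(p^n-1)$.

**Theorem.** *There is a genuine $G$-spectrum $X$, with a homotopy commutative and unital product, having the following properties.*

**(a)** *Its underlying spectrum is $BP^{\wedge(p-1)}$. As a ring with $G$-action,*
$$\pi^e_*X\cong\bigotimes_{n\ge1}\operatorname{Sym}(\mathcal L\, r_n),\qquad |r_n|=w_n .$$

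**(b)** *$X$ is Borel complete, and $\Phi^GX\simeq X^{tG}\simeq H\mathbb F_p$.*

**(c)** *As a $\mathbb Z[a]$-module,*
$$\pi_\star X\cong \frac{\mathbb Z[a]}{(pa)}\ \oplus\bigoplus_{\mu\text{ odd admissible}}\frac{\mathbb F_p[a]}{(a^{\delta(\mu)})}\,\mu\ \oplus\bigoplus_{\mu\text{ even admissible}}\frac{\mathbb Z[a]}{(pa,\,a^{\delta(\mu)+1})}\,\mu\ \oplus\ \mathcal T .$$
*Here $\mathcal T$ is a free $\mathbb Z$-module of transfers, killed by $a$. It has a generator $p\mu$ for each even inadmissible $\mu\ne1$, and a "negligible" copy of $\mathbb Z[u^{\pm1}]$ for each summand $\mathbb Z[G]$ in a decomposition of $\pi^e_*X$ into indecomposables.*

**(d)** *There is a splitting $X\simeq X_{\min}\vee(G_+\wedge Y)$, where $Y$ and the underlying spectrum of $X_{\min}$ are wedges of even suspensions of $BP$. As a graded $G$-module,*
$$\pi_*^eX_{\min}\cong\bigotimes_{n\ge1}\Bigl(\mathbb Z\oplus\mathcal L\,r_n\oplus\bigoplus_{k\ge2}\mathbb Z[G]\,r_n^k\Bigr)[Nr_n],\qquad |Nr_n|=pw_n .$$
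*Statements (b) and (c) also hold for $X_{\min}$.*

Thus $X_{\min}$ and $X$ have the properties asserted in [HKSZ] for $BP\mathbb R$ and $BP\mathbb R^{HHR}$ respectively. Section 8 also recovers the homology stated there.

Part (c) is [HKSZ, Theorem 1], where $a,\lambda,u,\alpha_n,\phi_n$ are written $b,\beta,\sigma^{-2},v_n,\Phi(v_n)$. Our formula is the one given by the differentials stated in that paper. It differs from the printed formula in four small points: the relation $pa=0$ on the unit, the sign of the exponent of $\sigma$ in case (A), the inclusion of $I=\emptyset$ in case (B), and the listing of the transfers $p\mu$.

### What is new

The new contribution is the construction
$$X=N_e^GBP/(y_1,y_2,\dots),\qquad |y_n|=2p^{n-1}\rho-2,\qquad \Phi^Gy_n=v_{n-1},$$
where $y_n$ is defined once $y_1,\dots,y_{n-1}$ have been killed. All the $y_n$ come from one line bundle on $(\mathbb{CP}^\infty)^p$. The only numerical inputs are the $p$-series and the divisibility of multinomial coefficients.

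The construction also supplies a product, which is not constructed in [HKSZ]. The product justifies the Leibniz rule, and the differentials are then forced. I do not claim that it is associative, or that $X$ is characterized by the properties above.

Several ideas are borrowed. The space $Q$ of Section 4 is Wilson's $\mathbb{CP}^\infty_{\mu_p}$, and the use of norm classes on it and of traceless generators follows [HSW]. Lemma 2 is a variant of the construction of products on quotients in [EKMM, V.4] and [St]. Deducing differentials from geometric fixed points is the method of [HHR2, §9], also used in [HKSZ].

## 2. Standard facts

For a $G$-spectrum $Z$, write $Z^e$ for the underlying spectrum, $\Phi Z$ for the geometric fixed points, and $\pi_VZ=[S^V,Z]^G$.

A *transfer* is a class in the image of $\operatorname{tr}:\pi^e_{\dim V}Z\to\pi_VZ$. Transfers are preserved by equivariant maps and by multiplication with arbitrary classes. They are killed by $a$ and by $\Phi$. Every homotopy class of an induced spectrum is a transfer.

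**(F1)** There is a cofibre sequence $Z_{hG}\to Z^G\to\Phi Z$. So $Z^G$ is $k$-connected if $Z^e$ and $\Phi Z$ are. The spectrum $Z$ is Borel complete if and only if $\Phi Z\to Z^{tG}$ is an equivalence [GM]. An element of the $p$-local Burnside ring is a unit if its underlying degree is a unit.

**(F2)** The norm $N=N_e^G$ is symmetric monoidal and preserves sifted colimits. It satisfies $\Phi N\simeq\mathrm{id}$, $NS^k=S^{k\rho}$ and $N\Sigma^\infty_+P=\Sigma^\infty_+P^p$. On homotopy classes it is additive modulo transfers. A commutative $G$-ring $R$ has internal norms $\pi^e_{2k}R\to\pi_{2k\rho}R$, with underlying formula $r\mapsto\prod_i\gamma^ir$ [HHR2].

**(F3)** $BP$ is a homotopy commutative ring in $MU$-modules, and $MU_*\to BP_*$ is onto [EKMM, St]. With $v_0=p$, the coefficient of $x^{p^n}$ in $[p](x)$ is $v_n$ modulo $(v_0,\dots,v_{n-1})$. Write $\log x=\sum\ell_nx^{p^n}$. The ring $\pi_*BP^{\wedge k}$ is polynomial, with $k$ generators in each degree $w_n$. Modulo rational decomposables these are $p\ell_n^{(1)}$ and $\ell_n^{(i)}-\ell_n^{(1)}$ for $2\le i\le k$, where the superscript names the smash factor [Ra, A2].

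**(F4)** If $Z^e$ is connective of finite type, its Postnikov filtration gives a natural, strongly convergent spectral sequence $\hat H^s(G;\pi_w^eZ)\Rightarrow\pi_{w-s}Z^{tG}$. Pairings of spectra give pairings of spectral sequences. See [GM], [HR] and [NS, I.2.6].

**(F5)** Every $\mathbb Z[G]$-lattice is a sum of copies of $\mathbb Z$, $\mathcal L$ and $\mathbb Z[G]$ [Re]. It is therefore determined by its rank and its Tate cohomology.

## 3. Killing a primitive class

Let $R=NMU$. In this section we work with $R$-modules, write $\otimes$ for $\wedge_R$, and read equations between maps up to homotopy.

A module $K$ with a unit $1:R\to K$ is *cyclic* if the unit is onto on both $\pi^e_*$ and $\pi_*\Phi$. A *cyclic ring* is a cyclic module with a commutative, unital product $K\otimes K\to K$. Associativity is not required. By (F2) and (F3), $NBP$ is a cyclic ring.

**Lemma 1.** *Let $M$ be a cyclic module with a pairing $\kappa:M\otimes M\to M$ such that $\kappa(1\otimes1)=1$. Then $M$ is a cyclic ring. If $\kappa$ extends the product of a cyclic ring $K$ along a unital map $K\to M$, then the product of $M$ can be chosen to extend it too.*

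*Proof.* Average $\kappa$ with its opposite, so that it is commutative. The endomorphism $f=\kappa(-\otimes1)$ preserves the unit. By cyclicity it is the identity on $\pi_*^e$ and on $\pi_*\Phi$, so it is an equivalence. Take $f^{-1}\kappa$ as the product. Both modifications preserve compatibility with $K$. ∎

Let $K$ be a cyclic ring with product $\kappa$. Let $V$ be a complex representation and $L=S^V\wedge R$. For $y\in\pi_VK$, regarded as a map $L\to K$, let $K/y$ be the cofibre of
$$\hat y=\kappa\circ(K\otimes y):K\otimes L\to K .$$
Call $y$ *primitive* if $y\otimes1=1\otimes y$ in $\pi_V(K\otimes K)$.

**Lemma 2.** *Suppose that $y$ is primitive and that its images in $\pi^e_*K$ and $\pi_*\Phi K$ are not zero divisors. Then $K/y$ is a cyclic ring, with a product extending that of $K$.*

*Proof.* The module $M=K/y$ is clearly cyclic. Let $C$ be the cofibre of $y:L\to K$. Primitivity gives the following equality of maps $K\otimes L\to K\otimes K$:
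$$K\otimes y=(\kappa\otimes K)(K\otimes1\otimes y)=(\kappa\otimes K)(K\otimes y\otimes 1)=\hat y\otimes1 .$$
So $K\otimes1:K\to K\otimes K$ induces a map of cofibres $f:M\to K\otimes C$. By the definition of $\hat y$, the product $\kappa$ induces a map $g:K\otimes C\to M$.

We claim that $K\otimes K\xrightarrow{\kappa}K\to M$ extends to a map $\psi:C\otimes C\to M$. The module $C\otimes C$ is the cofibre of
$$D=(K\otimes L)\cup_{L\otimes L}(L\otimes K)\longrightarrow K\otimes K ,$$
so the obstruction is the composite $o:D\to M$. It vanishes on $K\otimes L$ and on $L\otimes K$. Hence it factors through the Mayer–Vietoris map $\partial:D\to\Sigma L\otimes L$.

The symmetry $\tau$ exchanges the two halves of $D$. It is homotopic to the identity on $L\otimes L$, because the connected group $U(2)$ acts equivariantly on $V\oplus V$. Therefore $\partial\tau=-\partial$, and so $o\tau=-o$. But $o\tau=o$, since $\kappa$ is commutative. As $p$ is odd, $o=0$, which proves the claim.

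Now form the composite
$$M\otimes M\xrightarrow{f\otimes f}(K\otimes K)\otimes(C\otimes C)\xrightarrow{\kappa\otimes f\psi}K\otimes K\otimes C\xrightarrow{\kappa\otimes C}K\otimes C\xrightarrow{g}M .$$
It extends the product of $K$, so Lemma 1 applies. ∎

## 4. The construction

### 4.1. A line bundle

Let $P=\mathbb{CP}^\infty$, with tautological bundle $H$ and Euler class $x\in MU^2P$. Let $\beta_k\in MU_{2k}P$ be the basis dual to the powers of $x$. Let $G$ permute the factors of $B=P^p$, and put
$$b_k=N\beta_k\in R_{2k\rho}B,\qquad \xi=Nx\in R^{2\rho}B .$$
Since $N$ is monoidal, $\xi\cap b_k=b_{k-1}$.

Let $Q$ be the circle bundle, and $T$ the Thom space, of the equivariant line bundle $H_1\otimes\dots\otimes H_p$ on $B$. Homology of $T$ will always be reduced. There is a cofibre sequence
$$Q_+\to B_+\xrightarrow{z}T .$$
The line bundle is trivial over $Q$, which gives a map $j:\Sigma^2Q_+\to T$. All these maps commute with cap product by $\xi$. Let $\iota:S^2\to T$ be the bottom cell. If we model $P$ as the projective space of a polynomial ring in one variable, multiplication of polynomials makes $Q\to B$ a map of commutative $G$-monoids.

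Let $K$ be a cyclic ring with $\pi_0^eK=\mathbb Z$. It is connective, and $\pi^e_*K$ is even. By (F1), $\pi_0K$ is spanned by $1$ and $\operatorname{tr}(1)$.

Let $t_i\in H^2(B)$ be the Euler class of $H_i$. In ordinary homology $z_*$ is cap product with $t_1+\dots+t_p$, which is onto. By evenness and cyclicity, it follows that
$$R^e_*B\to K^e_*T\quad\text{is onto.}\tag{1}$$

Call a class in $K_\star B$ *liftable* if, modulo transfers, it comes from $K_\star Q$.

**Lemma 3.** *If $b_{p^i}$ is liftable for all $i<n$, then $b_k$ is liftable for all $k<p^n$.*

*Proof.* Liftable classes form an $R_\star$-submodule that contains $b_0$ and is closed under Pontryagin products. If $k>1$ is not a power of $p$, then $\binom ki$ is a unit for some $0<i<k$. So $\beta_k$ is an $MU_*$-linear combination of $\beta_i\beta_{k-i}$ and $\beta_0,\dots,\beta_{k-1}$. Apply $N$, which is multiplicative and is additive modulo transfers, and use induction on $k$. ∎

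Give $B$ the product cell structure. Its skeleta are $G$-invariant. Each filtration quotient is a wedge of free cells $G_+\wedge S^{2i}$, together with one sphere $S^{2k\rho}$ when $i=pk$. The filtration quotients of $T$ are the double suspensions of these.

For $1\le m\le\infty$, let $B_m$ be the $(2pm-2)$-skeleton and $T_m$ the Thom space over it. The underlying cells of $T/T_m$ have dimension at least $2pm+2$, and the cells of its fixed points have dimension at least $2m+2$. So (F1) gives, for every connective $Z$,
$$Z_{2k\rho}T_m\cong Z_{2k\rho}T\qquad(k\le m).\tag{2}$$

**Lemma 4.** *Suppose that $q_k\in K_{2k\rho}Q$ lifts $b_k$ modulo transfers, for each $k<m$. Then the images of the $q_k$ give splittings of $R$-modules*
$$K\wedge B_{m+}\simeq\bigvee_{k<m}K\wedge S^{2k\rho}\vee(\text{induced}),\qquad K\wedge T_m\simeq\bigvee_{k<m}K\wedge S^{2k\rho+2}\vee(\text{induced}).$$
*The class $j_*q_0$ is a unit multiple of $\iota$.*

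*Proof.* By (F1), the image of $q_k$ compresses into the filtration stage containing $S^{2k\rho}$, or $S^{2k\rho+2}$ in the case of $T$. Its coefficient on that sphere lies in $\pi_0K$ and has underlying degree $1$ modulo $p$. So this coefficient is the image of a unit of the Burnside ring.

For each free orbit of cells, evenness provides an underlying homology class carried by one cell of the orbit. Use the product of $K$ to multiply by all these classes. The resulting maps preserve the filtrations. On each filtration quotient they are triangular, with equivalences on the diagonal. ∎

**Proposition 5.** *Let $1\le m<\infty$, and suppose that $b_k$ is liftable for $k<m$. Then there are a class $b\in R_{2m\rho}B$, equal to $b_m$ modulo transfers, and a primitive class $y\in\pi_{2m\rho-2}K$, such that*
$$z_*b=y\,\iota\quad\text{in }K_{2m\rho}T.\tag{3}$$
*Moreover, $\Phi y$ is the image of the coefficient of $x^m$ in $[p](x)$.*

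*Proof.* In this proof $\equiv$ means congruence modulo transfers. Choose a lift $q_{m-1}$ of $b_{m-1}$ modulo transfers, and define $q_{k-1}=\xi\cap q_k$ for $0<k<m$. Then $q_k$ lifts $b_k$ modulo transfers. Also $\xi\cap q_0\in K_{-2\rho}Q=0$. By (2) and Lemma 4, we can write
$$z_*b_m\equiv\sum_{0\le k<m}c_k\cdot j_*q_k,\qquad c_k\in\pi_\star K .$$
If $m>1$, cap with $\xi$. Since $b_{m-1}$ is liftable, we obtain
$$0\equiv z_*b_{m-1}\equiv\sum_{1\le k<m}c_k\cdot j_*q_{k-1}.$$
Projecting onto the summands of Lemma 4 shows that $c_k$ is a transfer for every $k\ge1$. Hence $z_*b_m\equiv y\iota$ for some $y$. By (1), we can change $b_m$ by a transfer in $R_{2m\rho}B$ so that (3) holds exactly.

The class $z_*b$ comes from $R$-homology. So (3) gives $(y\otimes1)\iota=(1\otimes y)\iota$ in $(K\otimes K)_{2m\rho}T$. By (2), this equation already holds on $T_m$. There $K\wedge\iota$ is split injective by Lemma 4, and it remains so after tensoring with $K$. Thus $y$ is primitive.

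Finally, $\Phi b=\beta_m$, and $T^G$ is the Thom space of $H^{\otimes p}$ over $P$. Apply $\Phi$ to (3) and pair with the $MU$-Thom class. This gives $\Phi y=\langle[p](x),\beta_m\rangle$. ∎

### 4.2. The induction

Let $\mathfrak m=(p,\gamma-1)$ be the maximal ideal of $\mathbb Z[G]$. It decomposes as
$$\mathfrak m=\mathbb Z\nu\oplus(\gamma-1)\mathbb Z[G].$$
So $\mathfrak m/\nu\cong\mathcal L$, with generator $\gamma-1$. Write $\ell_k=\ell_k^{(1)}$. By (F3), the indecomposables of $\pi_*^eNBP$ in degree $w_k$ are $\mathfrak m\ell_k$.

We construct compatible cyclic rings $NBP=K_0\to K_1\to\cdots$ with three properties.

1. The classes $b_k$ are liftable over $K_n$ for $k<p^n$.
2. $\pi_*\Phi K_n=BP_*/(v_0,\dots,v_{n-1})$.
3. The ring $\pi^e_*K_n$ is polynomial. Its indecomposables are $(\mathfrak m/\nu)\ell_k$ for $k\le n$ and $\mathfrak m\ell_k$ for $k>n$.

These hold for $K_0$. Given $K=K_{n-1}$, apply Proposition 5 with $m=p^{n-1}$ to obtain $b$ and $y=y_n$. By (F3), $\Phi y=v_{n-1}$.

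To find the underlying class of $y$, put
$$h_i=\langle t_i,b\rangle\in\pi^e_{w_n}K\otimes\mathbb Q .$$
The underlying class of $b$ is invariant, so $\gamma h_i=h_{i+1}$. Pairing (3) with the rational cohomology of $T$ gives
$$y=h_1+\dots+h_p=\nu h_1,\qquad \langle(t_1+\dots+t_p)^{p^n},b\rangle=0 .$$

Expand the second equation. Each monomial pairs with $b$ to an element of $\mathbb Z$, and this element depends only on the $G$-orbit of the monomial. There are three kinds of orbit.

* The pure powers contribute $p\langle t_1^{p^n},b\rangle$.
* The fixed monomial $(t_1\cdots t_p)^m$ pairs with $b$ to $1$ modulo $p$. Its coefficient $(pm)!/(m!)^p$ has $p$-adic valuation exactly $1$.
* Every other orbit has $p$ elements and multinomial coefficient divisible by $p$, so it contributes a multiple of $p^2$.

It follows that $\langle t_1^{p^n},b\rangle$ is a unit.

Now $t_1=\sum_k\ell_kx_1^{p^k}$, where $x_1$ is the orientation of the first copy of $P$ given by the first copy of $BP$. Hence, modulo decomposables,
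$$h_1\equiv\langle x_1,b\rangle+\langle t_1^{p^n},b\rangle\,\ell_n .$$
The first term is an integral homotopy class, so it lies in $\mathfrak m\ell_n$ modulo decomposables. Therefore
$$h_1\equiv\varepsilon\,\ell_n\quad\text{modulo decomposables, for a unit }\varepsilon\in\mathbb Z[G].\tag{4}$$

Thus $y=\nu h_1$ is a unit multiple of $\nu\ell_n$ modulo decomposables. In particular it is a polynomial generator. The representation $2m\rho-2$ is complex, so Lemma 2 makes $K_n=K/y$ a cyclic ring. It has properties 2 and 3. By (3), $z_*b=0$ over $K_n$, so $b_{p^{n-1}}$ is liftable. Lemma 3 then gives property 1, which completes the induction.

Define
$$X=\operatorname{hocolim}K_n .$$
By the Milnor sequence, the compatible products on the $K_n$ extend to a pairing on $X$. So $X$ is a cyclic ring by Lemma 1. Property 2 gives $\Phi X\simeq H\mathbb F_p$.

The indecomposables coming from the first $p-1$ factors of $BP^{\wedge p}$ correspond to the elements of $\mathfrak m$ whose $\gamma^{p-1}$-coefficient is zero. These form a complement to $\mathbb Z\nu$. By property 3, the composite
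$$BP^{\wedge(p-1)}\to BP^{\wedge p}\to X^e$$
is an equivalence.

## 5. The action on homotopy

**Proposition 6.** *For each $n\ge1$ there is a class $r_n\in\pi^e_{w_n}X$ which generates the indecomposables of that degree as a $G$-module, and which satisfies $\operatorname{tr}(r_n)=0$ in $\pi_{2p^{n-1}\rho-2}X$.*

*Proof.* Apply Lemma 4 to $X$ with $m=\infty$. It gives an $R$-linear retraction $U:X\wedge T\to X\wedge S^2$ of $\iota$.

The map $Uz:X\wedge B_+\to X\wedge S^2$ vanishes on the summands $X\wedge S^{2k\rho}$, because they come from $Q$. So it factors through the induced summand, and is the transfer of an underlying $R^e$-linear map $f$. Rationally, $f$ is given on homotopy by pairing with a power series
$$f_1t_1+\dots+f_pt_p+(\text{higher terms}).$$
Here $f_i\in\mathbb Z$, and the higher coefficients have positive degree. The bottom sphere of each factor of $B$ maps to the bottom cell of $T$ with degree one. Hence $\sum f_i=1$.

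Let $b$ be the class used to construct $y_n$, so that $z_*b=0$ over $X$. Let $\sigma:B\to B$ be the cyclic shift with $\sigma^*t_i=t_{i+1}$. It is equivariant and preserves the line bundle, so $z_*\sigma_*b=0$ as well. Put
$$r_n=f(\sigma_*b-b).$$
Then $\operatorname{tr}(r_n)=Uz_*(\sigma_*b-b)=0$.

Monomials of degree $p^n$ in the $t_i$ pair equally with $b$ and $\sigma_*b$. Monomials of degree strictly between $1$ and $p^n$ contribute decomposables to $r_n$. So, modulo decomposables,
$$r_n\equiv\sum_if_i(h_{i+1}-h_i)=\Bigl(\sum_if_i\gamma^{i-1}\Bigr)(\gamma-1)h_1 .$$
The first factor is a unit of $\mathbb Z[G]$. By (4), $r_n$ generates $(\mathfrak m/\nu)\ell_n$. ∎

In particular $\nu r_n=0$. The resulting map $\bigotimes_n\operatorname{Sym}(\mathcal Lr_n)\to\pi_*^eX$ is a map of polynomial rings that is bijective on indecomposables. This proves (a).

## 6. The Tate spectral sequence

We say that a class in $\hat H^s(G;\pi^e_wX)$ has *weight* $w$ and *stem* $w-s$. The differential $d_r$ lowers the stem by $1$ and raises the weight by $r-1$. Let $u$ generate $\hat H^{-2}(G;\mathbb Z)$.

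### The $E_2$-term

The polynomial ring on independent symbols $\gamma^ir_n$ is a permutation module. Its Tate cohomology is $\mathbb F_p[u^{\pm1},Nr_1,Nr_2,\dots]$, where $Nr_n=\prod_i\gamma^ir_n$.

We obtain $\pi^e_*X$ from this ring by dividing by the regular sequence $\nu r_1,\nu r_2,\dots$. Each $\nu r_n$ is a trace, so it acts by zero on Tate cohomology. The long exact sequence shows that dividing by it adjoins one exterior generator $[r_n]\in\hat H^{-1}$. Hence
$$E_2=\mathbb F_p[u^{\pm1}]\otimes\Lambda(\alpha_1,\alpha_2,\dots)\otimes\mathbb F_p[\phi_1,\phi_2,\dots].$$
Here $\alpha_n$ and $\phi_n$ are $[r_n]$ and $[Nr_n]$ multiplied by powers of $u$, normalized as follows.

| class | stem | weight |
|---|---|---|
| $u$ | $2$ | $0$ |
| $\alpha_n$ | $2p^{n-1}-1$ | $w_n$ |
| $\phi_n$ | $2p^n-2$ | $pw_n$ |

The same calculation for a single $n$ shows that the inclusion $(\mathbb Z\oplus\mathcal Lr)[Nr]\to\operatorname{Sym}(\mathcal Lr)$ is an isomorphism on Tate cohomology. It is also injective modulo $p$. So its cokernel is free by (F5), and
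$$\operatorname{Sym}(\mathcal Lr)=(\mathbb Z\oplus\mathcal Lr)[Nr]\oplus(\text{free}).\tag{5}$$

**Lemma 7.** *The classes $\alpha_n$ and $\phi_n$ are permanent cycles, and each is eventually a boundary.*

*Proof.* Let $W$ be a finite $G$-spectrum such that $W^e$ is a wedge of $w$-spheres and $\Phi W=S^d$ with $d>0$. The bottom layer of its Tate spectral sequence is
$$(H\mathbb Z\wedge W)^{tG}\simeq H\mathbb Z^{tG}\wedge S^d .$$
So $S^d=\Phi W\to W^{tG}$ is detected by a generator of $\hat H^{w-d}(G;\pi^e_wW)=\mathbb F_p$.

Under any map $W\to X$, this generator goes to a permanent cycle representing the composite $S^d\to\Phi X\to X^{tG}$. That composite is zero, since $\Phi X=H\mathbb F_p$. So the cycle is a boundary.

For $\alpha_n$, put $V=2p^{n-1}\rho-2$ and take for $W$ the cofibre $W_n$ of the transfer $S^V\to G_+\wedge S^V$. It has $\pi^e_{w_n}W_n=\mathcal L$ and $\Phi W_n=S^{2p^{n-1}-1}$. By Proposition 6, $r_n$ extends to a map $W_n\to X$.

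For $\phi_n$, lift $r_n$ to $\pi_*^eR$ and use its internal norm $S^{w_n\rho}\to R\to X$. ∎

**Proposition 8.** *Up to units, the differentials are generated under the Leibniz rule by*
$$d_{w_n+1}\bigl(u^{p^{n-1}}\bigr)=\alpha_n,\qquad d_{(p-1)w_n+1}\bigl(\alpha_nu^{(p-1)p^{n-1}}\bigr)=\phi_n .$$

*Proof.* Suppose that some page $E_r$ with $r\le w_n+1$ equals
$$\mathcal E_n=\mathbb F_p[u^{\pm p^{n-1}}]\otimes\Lambda(\alpha_n,\alpha_{n+1},\dots)\otimes\mathbb F_p[\phi_n,\phi_{n+1},\dots].$$
This holds for $n=1$.

The least positive weight in $\mathcal E_n$ is $w_n$, and every generator of positive weight is a permanent cycle. So there is no differential before $d_{w_n+1}$. The class $\alpha_n$ must be hit by a class of smaller weight and of stem $2p^{n-1}$. The only candidate is $u^{p^{n-1}}$. Writing $\zeta=\alpha_nu^{(p-1)p^{n-1}}$, the next page is
$$\mathbb F_p[u^{\pm p^n}]\otimes\Lambda(\zeta,\alpha_{n+1},\dots)\otimes\mathbb F_p[\phi_n,\phi_{n+1},\dots].$$

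Since $pw_n<w_{n+1}$, the part of this page of weight less than $pw_n$ is $\mathbb F_p[u^{\pm p^n}]\{1,\zeta\}$. So there is no further differential before $d_{(p-1)w_n+1}$. The class $\phi_n$ must be hit by a class of smaller weight and of stem $2p^n-1$. The only candidate is $\zeta$. The next page is $\mathcal E_{n+1}$. ∎

Thus $E_\infty=\mathbb F_p\cdot1$. So the unital map $H\mathbb F_p=\Phi X\to X^{tG}$ is an equivalence. By (F1), this proves (b).

Proposition 8 also identifies the permanent cycles in $E_2$. They have as a basis $1$ and the admissible monomials. An admissible monomial $\mu$ is hit by $d_{2\delta(\mu)+1}$.

## 7. The coefficients

Since $p=0$ in $\pi_0\Phi X$, the class $p\in\pi_0X$ is a multiple of $\operatorname{tr}(1)$, by (F1). Comparing underlying degrees gives $p=\operatorname{tr}(1)$. Hence
$$pc=\operatorname{tr}(\operatorname{res}c)\qquad\text{for all }c\in\pi_\star X.\tag{6}$$

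By (b), the group $\pi_{d+j\lambda}X$ is computed by the homotopy fixed point spectral sequence of $S^{-j\lambda}\wedge X$. The contributing terms are $H^s(G;\pi_w^eX)$ with $s=w-d-2j$. They are finite for $s>0$, and traces are permanent cycles, so the spectral sequence converges strongly.

Write $F^s$ for the resulting filtration. The group $\pi_{d+j\lambda}X$ is finitely generated by (F1), and $pF^1=0$ by (6). So the filtration is finite in each degree.

Since $a$ is invertible on Tate constructions, each of these spectral sequences maps to that of Section 6, preserving $d$ and $w$. On $E_2$ the map is bijective for $s>0$. For $s=0$ it is onto, with kernel the traces. By induction on $r$, the map on $E_r$ is onto for $s\ge0$ and bijective for $s\ge r-1$.

Consequently, a class is a permanent cycle exactly when its Tate image is one. The boundaries are exactly the Tate boundaries whose source has $s\ge0$. We can now read off $E_\infty$.

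* The unit contributes $1,a,a^2,\dots$.
* An admissible $\mu$ contributes one generator in each filtration $0\le s\le2\delta(\mu)$ having the parity of $\mu$. These form a string of $a$-multiples. Its length is $\delta(\mu)$ if $\mu$ is odd and $\delta(\mu)+1$ if $\mu$ is even. Solving $s=w-d-2j$ with $s\in\{0,1\}$ shows that the string starts in the degree $|\mu|$ given in Section 1.
* The remaining generators lie in filtration zero and are traces. Indeed, by (5) and (F5), $\pi^e_*X$ is the sum of one $\mathbb Z$ for each even $\alpha_I\phi^J$, one $\mathcal L$ for each odd $\alpha_I\phi^J$, and free modules. So the remaining generators are the classes $p\mu$ for even inadmissible $\mu\ne1$, together with the invariants of the free summands.

Generators of filtration zero have infinite order, and the others have order $p$.

It remains to lift these generators with the correct relations. Lift the traces to transfers, which are killed by $a$.

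Multiplication by $a$ maps $E_\infty^s$ onto $E_\infty^{s+2}$, so $aF^s=F^{s+2}$. Suppose that the string of $\mu$ starts in filtration $\epsilon\in\{0,1\}$ and has length $h$. Any lift $\tilde\mu$ satisfies
$$a^h\tilde\mu\in F^{2h+\epsilon+1}=a^hF^{\epsilon+1}.$$
So we can change $\tilde\mu$ by an element of $F^{\epsilon+1}$ to arrange that $a^h\tilde\mu=0$. By (6), $pa$ acts as zero, and $p\tilde\mu=0$ when $\mu$ is odd.

These lifts define a map from the module displayed in (c) to $\pi_\star X$. It is an isomorphism on associated graded groups, hence an isomorphism. This proves (c).

## 8. The minimal summand, and homology

### Proof of (d)

The spectrum $X^e=BP^{\wedge(p-1)}$ is a free $BP$-module. The ring
$$A=\pi_*^eX/(v_0,v_1,\dots)$$
is the image of the mod $p$ Hurewicz map, and it equals the comodule primitives in $H_*(X^e;\mathbb F_p)$. In particular $G$ acts on $A$.

*Step 1: every free graded $\mathbb F_p[G]$-summand of $A$ is realized by an induced summand of $X$.* Extend a basis $\{\gamma^ie_k\}$ of the summand by a basis of a $G$-invariant complement. Split $X^e$ accordingly as a wedge of suspensions of $BP$. Let $Y$ be the subwedge on the $e_k$. Its inclusion and projection are adjoint to maps
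$$G_+\wedge Y\to X\to F(G_+,Y)\simeq G_+\wedge Y .$$
The composite is bijective on primitives. So it is injective on mod $p$ homology, and hence bijective by finite type. It is therefore an equivalence.

*Step 2: counting free summands.* Put $J_k=\mathbb F_p[G]/(\gamma-1)^k$, so that $\mathcal L/p=J_{p-1}$. By (F3), $A$ is polynomial with $p-2$ generators in each degree $w_n$. Its indecomposables in that degree form a quotient of $J_{p-1}$, so they are $J_{p-2}$. Filtering by powers of the augmentation ideal gives
$$\operatorname{gr}A=\bigotimes_n\operatorname{Sym}(J_{p-2}\,r_n).$$

Multiplication by the socle of $J_{p-1}$ gives exact sequences
$$0\to\operatorname{Sym}^{k-1}J_{p-1}\to\operatorname{Sym}^kJ_{p-1}\to\operatorname{Sym}^kJ_{p-2}\to0 .$$
Multiplication by $Nr$ maps the sequence for $k$ to the sequence for $k+p$. By (5), it is an isomorphism in the stable module category on the first two terms, hence also on the third. For $k=0,1,\dots,p-1$, equation (5) shows that the third term is, up to free summands,
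$$J_1,\ J_{p-2},\ J_1,\ 0,\ \dots,\ 0 .$$

So $\operatorname{gr}A$ has a free summand whose complement has Poincaré series
$$\prod_n\frac{1+(p-2)s_n+s_n^2}{1-s_n^p},\qquad s_n=s^{w_n}.$$
The same is true of $A$. Indeed, the number of free summands in a given degree is the rank of $(\gamma-1)^{p-1}$, and this rank cannot increase on passing to the associated graded.

*Step 3: the complement.* Split off the corresponding $G_+\wedge Y$ and call the complement $X_{\min}$. Its underlying spectrum is the wedge of the remaining copies of $BP$. So $\pi^e_*X_{\min}$ has Poincaré series
$$\prod_n\frac{1+(p-2)s_n+s_n^2}{(1-s_n)(1-s_n^p)}=\prod_n\Bigl(1+(p-1)s_n+\frac{p\,s_n^2}{1-s_n}\Bigr)\frac1{1-s_n^p}.$$
This is the series of the module in (d). By (5), the two modules also have the same Tate cohomology. So they are isomorphic by (F5).

Removing an induced summand changes neither the geometric fixed points nor the Tate spectral sequence, and (6) passes to summands. So the proofs of (b) and (c) apply to $X_{\min}$. This completes the proof of the Theorem. ∎

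### Homology

Finally we recover the homology stated in [HKSZ, §4]. With $W_n$ as in Lemma 7, there is a Borel equivalence
$$H\mathbb Z\wedge X\simeq H\mathbb Z\wedge\bigwedge_{n\ge1}\Bigl((S^0\vee W_n)\wedge\bigvee_{k\ge0}S^{kw_n\rho}\Bigr)\ \vee\ (\text{induced}).$$

To see this, note that the Borel Euler class of $H_1\otimes\dots\otimes H_p$ is $\operatorname{tr}(t_1)$. Both classes vanish at the base point and restrict to $\sum t_i$, and these conditions determine a class in $H^2(B_{hG})$.

Since $z_*b=0$ over $X$, the integral class $h_1=\langle t_1,b\rangle\in H_{w_n}X^e$ therefore has zero transfer. By (4), it generates the indecomposables $\mathcal L\ell_n$ of $H_*X^e$. As in Lemma 7, it gives maps from $W_n$ and $S^{w_n\rho}$ to $H\mathbb Z\wedge X$.

By (5), the products of these maps include a summand of $H_*X^e$ whose complement is free. Adding induced spheres for a basis of that complement gives the equivalence.
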